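\documentclass[twoside,10pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Remark}{Remark}[section]
\newtheorem{Corollary}{Corollary}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\jp}[1]{\langle #1\rangle}

\begin{document}

\title{\bf The Domain of Attraction of the Self-similar Solutions\\ to the Homogeneous Boltzmann Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the homogeneous Boltzmann equation for Maxwellian molecules with an angular singularity of order $2s$. The initial datum is any probability measure with a finite moment of some order above $2s$. We prove that the solution has a non-degenerate limit under some rescaling and translation if and only if either all moments of order below two are finite, or $\log f_0(\{|v|>R\})/\log R$ has a limit. The limit is then a Maxwellian or a Bobylev--Cercignani profile, and the convergence holds in $L^1$ and in every Sobolev space. For data that are close to a profile at low frequencies, we also find the optimal exponential rate.
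\end{abstract}

\section{Introduction}

We study probability measure valued solutions of the Cauchy problem
\begin{equation}\label{B}
\partial_tf(t,v)=\int_{\R^3}\int_{\Sp}\B(\cos\theta)\big(f(v')f(v_*')-f(v)f(v_*)\big)\,d\sigma\,dv_*,\qquad f(0)=f_0,
\end{equation}
where
$$
v'=\frac{v+v_*}2+\frac{|v-v_*|}2\sigma,\qquad v_*'=v+v_*-v',\qquad \cos\theta=\frac{v-v_*}{|v-v_*|}\cdot\sigma .
$$
The cross section $\B\ge0$ is symmetrized, so that it is supported in $0<\theta\le\pi/2$. It is integrable away from $\theta=0$ and satisfies
\begin{equation}\label{kernel}
\lim_{\theta\to0+}\theta^{2+2s}\B(\cos\theta)=b_0>0,\qquad 0<s<1 .
\end{equation}
By Bobylev's formula, $\vp(t,\xi)=\hat f(t,\xi)=\int e^{-iv\cdot\xi}f(t,dv)$ solves
\begin{equation}\label{F}
\partial_t\vp(\xi)=\int_{\Sp}\B\Big(\frac{\xi\cdot\sigma}{|\xi|}\Big)\big(\vp(\xi^+)\vp(\xi^-)-\vp(\xi)\big)d\sigma,\qquad \xi^\pm=\frac{\xi\pm|\xi|\sigma}2 .
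\end{equation}
Here $|\xi^\pm|=w_\pm|\xi|$, with $w_+=\cos\frac\theta2$, $w_-=\sin\frac\theta2$ and $\cos\theta=\xi\cdot\sigma/|\xi|$. For $p>2s$ put
$$
\lambda_p=\int_{\Sp}\B\,(w_+^p+w_-^p-1)\,d\sigma,\qquad \mu_p=\frac{\lambda_p}p,\qquad A=\frac34\int_{\Sp}\B\sin^2\theta\,d\sigma .
$$
The function $p\mapsto\lambda_p$ is smooth and strictly decreasing, $\lambda_2=0$, and $\lambda_p\to\infty$ as $p\downarrow2s$.

Let $\|z\|_{\D^p}=\sup_{\xi\ne0}|z(\xi)|/|\xi|^p$, and let $\K^p$ be the set of characteristic functions $\vp$ with $\|\vp-1\|_{\D^p}<\infty$. Equation \eqref{F} is well posed in $\K^p$ for $2s<p\le2$, see \cite{CK,M}. Up to translations, these spaces together contain exactly the data whose \emph{critical exponent}
$$
\alpha(f_0)=\sup\Big\{p\in[0,2]:\int|v|^pf_0(dv)<\infty\Big\}
$$
exceeds $2s$. If $\alpha(f_0)>1$, we always translate $f_0$ so that its mean is zero.

For $2s<\alpha<2$ and $K>0$, Bobylev and Cercignani \cite{BC} constructed radial self-similar solutions of infinite energy,
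$$
f_{\alpha,K}(t,v)=e^{-3\mu_\alpha t}\Psi_{\alpha,K}(e^{-\mu_\alpha t}v),\qquad \lim_{\xi\to0}\frac{1-\hat\Psi_{\alpha,K}(\xi)}{|\xi|^\alpha}=K .
$$
We include the Maxwellians in this family by setting $\hat\Psi_{2,K}(\xi)=e^{-K|\xi|^2}$. The following is known about convergence to these solutions.
\begin{itemize}
\item Solutions of finite energy converge to a Maxwellian \cite{T,TV}. For rates, see \cite{GTW,CGT,DR}.
\item Cannone and Karch \cite{CK} proved that $\vp(t,e^{-\mu_\alpha t}\xi)\to\hat\Psi_{\alpha,K}(\xi)$ in $\D^\alpha$ if $(1-\hat f_0(\xi))/|\xi|^\alpha\to K$ as $\xi\to0$. This is a weak convergence result. Radial solutions are treated in \cite{BC,BCG}. For related models with cutoff, weak convergence is proved in \cite{BL,BLM} for data in the domain of normal attraction of a stable law.
\item Strong convergence was obtained by Morimoto, Yang and Zhao \cite{MYZ} for $\max\{1,2s\}<\alpha<2$. They assume that $f_0-\Psi_{\alpha,K}$ has a finite absolute second moment and zero energy. They also assume that its Fourier transform is a traceless quadratic form up to $O(|\xi|^{2+\delta})$, where $0<\delta\le\alpha$ and $\delta<A/\mu_\alpha$. Their estimate is
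\begin{equation}\label{MYZ}
\|f(t)-f_{\alpha,K}(t)\|_{H^N}\le Ce^{-\eta_0t/2},\qquad \eta_0=\min\{A-\delta\mu_\alpha,\,-\lambda_{2+\delta}\}.
\end{equation}
As $\|f_{\alpha,K}(t)\|_{H^N}$ is itself of order $e^{-3\mu_\alpha t/2}$, this identifies the profile only when $\eta_0>3\mu_\alpha$, for instance when $\alpha$ is close to $2$.
\end{itemize}

All these results on infinite energy solutions require the tail of $f_0$ to be asymptotic to an exact power. Our aim is to determine the whole domain of attraction, in a strong topology. A general solution cannot be compared with one fixed self-similar solution, so the scale has to be computed from the datum.

Let $\nu_t$ be the positive measure on $(0,1]$ such that $\int w^p\nu_t(dw)=e^{\lambda_pt}$ for all $p>2s$. It is constructed in Section 2. Set
\begin{equation}\label{defU}
h_0(r)=\int\big(1-e^{-r^2|v|^2}\big)f_0(dv),\qquad U(t,r)=\int h_0(rw)\,\nu_t(dw).
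\end{equation}
Suppose that $\alpha(f_0)>2s$ and that $f_0$ is not a Dirac mass. For $t>0$ the measure $\nu_t$ has infinite mass, so $U(t,\cdot)$ increases continuously and strictly from $0$ to $\infty$. We define $a(t)$ by
$$
U\big(t,1/a(t)\big)=1,
$$
and we write $\Psi_\alpha=\Psi_{\alpha,K_\alpha}$ with $K_\alpha=2^{-\alpha}\Gamma(\frac32)/\Gamma(\frac{3+\alpha}2)$.

\begin{Theorem}\label{T1}
Let $f_0$ be a probability measure, not a Dirac mass, with $\alpha=\alpha(f_0)>2s$. The following statements are equivalent.
\begin{itemize}
\item[(i)] There are $\tilde a(t)>0$ and $v_0(t)\in\R^3$ such that $\tilde a(t)^3f(t,\tilde a(t)v+v_0(t))$ converges weakly, as $t\to\infty$, to a probability measure that is not a Dirac mass.
\item[(ii)] Either $\alpha=2$, or
\begin{equation}\label{tail}
\lim_{R\to\infty}\frac{\log f_0(\{|v|>R\})}{\log R}=-\alpha .
\end{equation}
\item[(iii)] For every $N\in\mathbb N$ and $0\le p<\alpha$, the function $F(t,v)=a(t)^3f(t,a(t)v)$ satisfies
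\begin{equation}\label{strong}
\|F(t)-\Psi_\alpha\|_{H^N}+\|\jp v^p(F(t)-\Psi_\alpha)\|_{L^1}\longrightarrow0\qquad(t\to\infty).
\end{equation}
\end{itemize}
In this case $t^{-1}\log a(t)\to\mu_\alpha$. Whether or not (ii) holds, \eqref{strong} is true along some sequence $t_n\to\infty$.
\end{Theorem}

The second theorem gives the rate. With $\alpha$ fixed, put
$$
\kappa_p=p\mu_\alpha-\lambda_p,\qquad \kappa_*=2\mu_\alpha+A .
$$
Then $\kappa_p$ is strictly increasing in $p$, and $\kappa_\alpha=0$.

\begin{Theorem}\label{T2}
Let $2s<\alpha\le2$, $K>0$ and $p>\alpha$. Let $f_0$ be a probability measure, not a Dirac mass, such that
\begin{equation}\label{hyp}
|\hat f_0(\xi)-\hat\Psi_{\alpha,K}(\xi)-P(\xi)|\le C|\xi|^p\qquad(|\xi|\le1).
\end{equation}
Here either $P=0$, or $P$ is a non-zero traceless quadratic form and $2<p\le2+\alpha$. Put $\kappa=\kappa_p$ in the first case and $\kappa=\min\{\kappa_p,\kappa_*\}$ in the second. Then for all $N\in\mathbb N$ and $t_1>0$,
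\begin{equation}\label{rate}
\big\|e^{3\mu_\alpha t}f(t,e^{\mu_\alpha t}\cdot)-\Psi_{\alpha,K}\big\|_{H^N}\le C(t_1,N)\,e^{-\kappa t},\qquad t\ge t_1 .
\end{equation}
In the single case $P\ne0$, $p=2+\alpha$, $\kappa_p=\kappa_*$, the right side is to be multiplied by $1+t$.

For $\alpha<2$ both exponents are optimal, already for $N=0$. For every $p>\alpha$ there is a datum with $P=0$ for which the left side is at least $ce^{-\kappa_pt}$. If $P\neq0$ and $\kappa_*<\kappa_p$, it is at least $ce^{-\kappa_*t}$ for every datum.
\end{Theorem}

Theorem \ref{T1} also describes the data attracted by $f_{\alpha,K}$ with its own exponential scale.

\begin{Corollary}\label{C1}
Let $f_0$ and $\alpha$ be as in Theorem \ref{T1}, and let $K>0$. Then $e^{3\mu_\alpha t}f(t,e^{\mu_\alpha t}\cdot)$ converges weakly to $\Psi_{\alpha,K}$ if and only if $U(t,e^{-\mu_\alpha t})\to K/K_\alpha$. The convergence then holds in the norms of \eqref{strong}.

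This applies if $(1-\hat f_0(\xi))/|\xi|^\alpha\to K$ as $\xi\to0$. It also applies, with $K=c\,\Gamma(1-\frac\alpha2)K_\alpha$, if $\alpha<2$ and $R^\alpha f_0(\{|v|>R\})\to c\in(0,\infty)$.
\end{Corollary}

\begin{Remark}\rm We add some comments on these statements.
\begin{itemize}
\item Condition \eqref{tail} involves neither regular variation nor the direction of the large velocities. For $2s<\alpha<2$ and a unit vector $e$, consider a suitable translate of $c\sum_kR_k^{-\alpha}\delta_{R_ke}$. If $R_k=2^k$, then \eqref{tail} holds, although this measure is in the domain of attraction of no stable law. If $R_k=2^{2^k}$, then \eqref{tail} fails and no rescaling has a non-degenerate limit.
\item The case $\alpha=2$ includes data of infinite energy. Their solutions become Maxwellian after rescaling.
\item The hypotheses of \cite{MYZ} imply \eqref{hyp} with $p=2+\delta$, and $\min\{\kappa_p,\kappa_*\}=\eta_0+(2+\delta)\mu_\alpha$. In the original variables, \eqref{rate} therefore replaces the exponent $\eta_0/2$ in \eqref{MYZ} by $\eta_0+(\frac72+\delta)\mu_\alpha$. The conditions $\alpha>1$, $\delta<A/\mu_\alpha$ and $\eta_0>3\mu_\alpha$ are no longer needed.
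\item Data with $\alpha(f_0)\le2s$ lie outside the well-posedness theory of \cite{CK,M} and are not treated here.
\end{itemize}
\end{Remark}

Theorem \ref{T1} is modelled on Bramson's logarithmic criterion \cite{Br} for convergence to the fast travelling waves of the KPP equation. Several tools also come from earlier work. Pointwise domination by the linearized equation is used in \cite{BCG}, and random walk representations in \cite{BL,BBM}. The loss of anisotropy through mixing of directions appears in \cite{BLM}. The quadratic correction is that of \cite{GTW,MYZ}, and the coercivity mechanism is that of \cite{ADVW}. Lemma \ref{ratio} is a ratio limit theorem in the spirit of \cite{St}. The step that links the nonlinear problem to this linear theory for arbitrary data is the two-sided bound of Lemma \ref{closed}.

We write $\jp v=(1+|v|^2)^{1/2}$ and omit the argument of $\B$. The letters $C$ and $c$ denote positive constants that may change from line to line. A radial function is identified with a function of $r=|\xi|$.

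Section 2 recalls the existence theory and proves comparison and smoothing estimates. Theorem \ref{T1}, Theorem \ref{T2} and Corollary \ref{C1} are proved in Sections 3, 4 and 5.

\section{Preliminaries}

The first lemma is taken from \cite{CK,M,MWY}, and the second from \cite{BC}. See also \cite[Lemmas 2.1 and 2.2]{MYZ}.

\begin{Lemma}\label{exist}
Let $2s<p\le2$ and $\vp_0\in\K^p$. Then \eqref{F} has a unique classical solution $\vp\in C([0,\infty),\K^p)$, the angular integral being the limit of the integrals over $\{\theta>\ve\}$. Any two solutions satisfy
\begin{equation}\label{stab}
\|\vp(t)-\psi(t)\|_{\D^p}\le e^{\lambda_pt}\|\vp_0-\psi_0\|_{\D^p}.
\end{equation}
The same is true for $\B_n=\min\{\B,n\}$, with the corresponding constants $\lambda_p^n$. A subsequence of the solutions for $\B_n$ converges to $\vp$ locally uniformly. If $f_0$ is not a Dirac mass, then $f(t)$ has a density for every $t>0$.
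\end{Lemma}

\begin{Lemma}
For $2s<\alpha\le2$ and $K>0$ there is a radial $\hat\Psi_{\alpha,K}\in\K^\alpha$ such that $\hat\Psi_{\alpha,K}(e^{\mu_\alpha t}\xi)$ solves \eqref{F} and $(1-\hat\Psi_{\alpha,K}(\xi))/|\xi|^\alpha\to K$ as $\xi\to0$.
\end{Lemma}

Equation \eqref{F} is invariant under dilations of $\xi$. We shall also use two elementary facts about a probability measure $g$. For $0<p<2$,
\begin{equation}\label{mom}
\int|v|^pg(dv)=c_p\int_0^\infty\!\!\int\big(1-e^{-r^2|v|^2}\big)g(dv)\,\frac{dr}{r^{1+p}},\qquad \|1-\hat g\|_{\D^p}\le C\int|v|^pg(dv).
\end{equation}
The second one requires $g$ to have mean zero if $p>1$. This is automatic when $\hat g\in\K^p$.

We now construct $\nu_t$. Define a measure $\Pi$ on $(0,1)$ by $\int g\,d\Pi=\int\B\,(g(w_+)+g(w_-))\,d\sigma$. For $p>2s$, let $\{(\tau_i,w_i)\}$ be a Poisson point process on $(0,\infty)\times(0,1)$ with intensity $d\tau\,w^p\Pi(dw)$. Denote its expectation by $\E_p$, and put $X_t=\prod_{\tau_i\le t}w_i$. Since $\int w^p|\log w|\,d\Pi<\infty$, we have $0<X_t\le1$, and Campbell's formula gives
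\begin{equation}\label{Camp}
\E_pX_t^z=\exp\Big(t\int(w^z-1)w^p\,d\Pi\Big)=e^{(\lambda_{p+z}-\lambda_p)t},\qquad p+z>2s .
\end{equation}
Hence $\nu_t$ is $e^{\lambda_pt}w^{-p}$ times the law of $X_t$. By uniqueness of the Laplace transform it does not depend on $p$. For functions of $r$ that are $O(r^p)$ at zero for some $p>2s$, define
$$
S_tu(r)=\int u(rw)\,\nu_t(dw),\qquad Ju(r)=\int\B\,u(w_-r)\,d\sigma,\qquad \NN[u](r)=\int\B\,u(w_+r)u(w_-r)\,d\sigma .
$$
Then $S_t$ is a positive semigroup that commutes with dilations and with $J$, and $S_tr^p=e^{\lambda_pt}r^p$. If $\omega$ is bounded and has a limit at zero, then, because $X_t\to0$ almost surely,
\begin{equation}\label{dct}
S_t[r^\alpha\omega](e^{-\mu_\alpha t}r)=r^\alpha\,\E_\alpha\,\omega(e^{-\mu_\alpha t}rX_t)\longrightarrow\omega(0+)\,r^\alpha\qquad(t\to\infty).
\end{equation}

For the cross section $\B_n$ we have $S_t^n=e^{tL_n}$, where
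$$
L_nu(r)=\int\B_n\,\big(u(w_+r)+u(w_-r)-u(r)\big)d\sigma .
$$
Since $\lambda_q^n\to\lambda_q$ for all $q>2s$, the measures $w^p\nu_t^n$ converge weakly to $w^p\nu_t$ for each $p>2s$. Suppose that continuous functions $u_n$ converge locally uniformly to $u$, and that $|u_n|\le Cr^p$ on bounded sets for some $p>2s$. Then $S^n_tu_n$, $J_nu_n$ and $\NN_n[u_n]$ converge locally uniformly to $S_tu$, $Ju$ and $\NN[u]$, and obey bounds of the same kind. Together with Lemma \ref{exist}, this allows us to prove Lemmas \ref{comp}, \ref{closed} and \ref{expand} for $\B_n$, with constants uniform for large $n$, and then let $n\to\infty$. In those proofs we drop the index $n$.

For a function $z$ on $\R^3$, let $\bar z(r)$ be its mean over $|\xi|=r$. Let $[z]_m(r)$ be its $L^m$ norm for the uniform probability on that sphere.

\begin{Lemma}\label{comp}
Let $\vp,\psi$ be solutions in $\K^p$, $2s<p\le2$, and put $u=1-\vp$.
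\begin{itemize}
\item[(a)] For $m=2,\infty$ we have $[\vp(t)-\psi(t)]_m\le S_t[\vp_0-\psi_0]_m$. If $\psi_0\ge0$, then also
$$
\big[(|\vp(t)|-\psi(t))_+\big]_\infty\le S_t\big[(|\vp_0|-\psi_0)_+\big]_\infty .
$$
\item[(b)] Put $\mathcal R(t)=\int_0^tS_{t-\tau}\NN\big[[u(\tau)]_\infty\big]d\tau$. There is $\gamma>0$, depending only on $\B$, such that
$$
|\bar u(t)-S_t\bar u(0)|\le\mathcal R(t),\qquad [u(t)-\bar u(t)]_2\le e^{(\lambda_p-\gamma)t}\|u(0)\|_{\D^p}\,r^p+\mathcal R(t).
$$
\end{itemize}
\end{Lemma}

\begin{proof}
Let $\B$ be bounded, and set $\LL z(\xi)=\int\B\,(z(\xi^+)+z(\xi^-)-z(\xi))\,d\sigma$. Let $T_x$ be the operator on $\Sp$ that averages over the circle $\{e':e'\cdot e=x\}$. The cosine of the angle between $\xi^\pm$ and $\xi$ is $w_\pm$, so
\begin{equation}\label{Lsph}
\LL z(r\,\cdot)=\int\B\,\big(T_{w_+}z(w_+r\,\cdot)+T_{w_-}z(w_-r\,\cdot)-z(r\,\cdot)\big)d\sigma .
\end{equation}
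Each $T_x$ is positive, preserves means, and is a contraction on $L^m(\Sp)$. Put $\bar\sigma=\int\B\,d\sigma$ and expand $e^{t(\LL+\bar\sigma)}$ in a power series. We find that $e^{t\LL}$ is positive, that it acts on spherical means as $S_t$, and that $[e^{t\LL}z]_m\le S_t[z]_m$.

On spherical harmonics of degree $j$, $T_x$ is multiplication by the Legendre polynomial $\mathcal P_j(x)$. Its $L^2$ norm on functions of mean zero is therefore $\rho(x)=\sup_{j\ge1}|\mathcal P_j(x)|$. For $|x|<1$ we have $|\mathcal P_j(x)|<1$ and $\mathcal P_j(x)\to0$, so $\rho(x)<1$. Since $w_-^p\ge w_-^2$, the same expansion gives
\begin{equation}\label{gap}
[e^{t\LL}z]_2\le e^{(\lambda_p-\gamma)t}r^p\sup_{r'>0}\frac{[z]_2(r')}{(r')^p}\quad\text{if }\bar z\equiv0,\qquad \gamma=\int\B\,(1-\rho(w_-))\,w_-^2\,d\sigma>0 .
\end{equation}

Both $y=|\vp-\psi|$ and $y=(|\vp|-\psi)_+$ satisfy $\partial_ty\le\LL y$. In the second case we use $0\le\psi\le1$, which follows from Wild's sum, and the inequality $xy-x'y'\le(x-x')_++(y-y')_+$ for numbers in $[0,1]$. This proves (a). For (b), apply Duhamel's formula to
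$$
\partial_tu=\LL u-\int\B\,u(\xi^+)u(\xi^-)\,d\sigma,
$$
and use \eqref{gap} for $z=u(0)-\bar u(0)$.
\end{proof}

As a first consequence we recover the known fact that the profiles are scale mixtures of stable laws, compare \cite{BL}:
\begin{equation}\label{mix}
\hat\Psi_{\alpha,K}(\xi)=\E\,e^{-KW_\alpha|\xi|^\alpha},\qquad W_\alpha\ge0,\quad\E W_\alpha=1 .
\end{equation}
Indeed, let $\psi$ be the solution with datum $e^{-K|\xi|^\alpha}$. Laplace transforms in $|\xi|^\alpha$ of probability measures are stable under dilations, products, averages, and limits that are continuous at zero. By Wild's sum and Lemma \ref{exist}, $\psi(t)$ is such a transform. By Lemma \ref{comp}(a) and \eqref{dct}, $\psi(t,e^{-\mu_\alpha t}\xi)\to\hat\Psi_{\alpha,K}(\xi)$, and \eqref{mix} follows. In particular $\hat\Psi_{\alpha,K}$ is positive and strictly decreasing in $|\xi|$.

The last lemma of this section is a pointwise smoothing estimate. It is linear in $z$, so it can be applied to differences of solutions without losing any rate.

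\begin{Lemma}\label{smooth}
Let $\vp$ be a solution on $[0,\tau_0]$ such that
\begin{equation}\label{nondeg}
|\vp(t,\xi)|\le1-c_0\qquad\text{for }0\le t\le\tau_0,\quad\tfrac12\le|\xi|\le1,
\end{equation}
where $\tau_0,c_0>0$. Let $z$ be continuous on $[0,\tau_0]\times\R^3$ and $C^1$ in $t$. Suppose that, for some $m,N\ge0$,
$$
\partial_tz=\int\B\,\big(z(\xi^+)\vp(\xi^-)-z(\xi)\big)d\sigma+g,\qquad |z|\le\jp\xi^m,\qquad|g|\le\jp\xi^{-N}.
$$
Then $|z(\tau_0,\xi)|\le C\jp\xi^{-N}$, where $C$ depends only on $\B,\tau_0,c_0,m,N$.
\end{Lemma}

\begin{proof}
Put $k=(m+N)/\tau_0$ and $M(t,\xi)=\jp\xi^{m-kt}$. Then $M(t,\xi^+)\le w_+^{-N}M(t,\xi)$. By \eqref{kernel} and \eqref{nondeg}, for large $|\xi|$,
$$
\int\B\,\big(w_+^{-N}|\vp(\xi^-)|-1\big)d\sigma\le\int\B\,(w_+^{-N}-1)\,d\sigma-c_0\int_{\frac12\le w_-|\xi|\le1}\B\,d\sigma\le C_N-c|\xi|^{2s}.
$$
Choose $R_0$ so that for $|\xi|\ge R_0$ this holds and $c|\xi|^{2s}-C_N-k\log\jp\xi\ge1$.

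For any $R$, let $\Theta$ be the maximum of $|z|/M$ on $[0,\tau_0]\times\{|\xi|\le R\}$. We may assume that $\Theta>0$. If it is attained at $t=0$ or at $|\xi|\le R_0$, then $\Theta\le\jp{R_0}^{m+N}$. Otherwise, since $|\xi^+|\le|\xi|$, at the maximum point we have
$$
-k\log\jp\xi\;\Theta M\le\partial_t|z|\le\Theta M\,\big(C_N-c|\xi|^{2s}\big)+M .
$$
The second inequality is obtained by estimating the integrals over $\{\theta>\ve\}$ and letting $\ve\to0$. Hence $\Theta\le1$ in this case. Letting $R\to\infty$ proves the lemma.
\end{proof}

Taking $z=\vp$, we see that \eqref{nondeg} implies $|\vp(\tau_0,\xi)|\le C_N\jp\xi^{-N}$ for every $N$. In particular, $\hat\Psi_{\alpha,K}$ decays faster than any power.

\section{Proof of Theorem \ref{T1}}

In this section $\alpha=\alpha(f_0)$, $\mu=\mu_\alpha$, $\lambda=\lambda_\alpha$ and $\E=\E_\alpha$. Put
$$
h(t,r)=\int\big(1-e^{-r^2|v|^2}\big)f(t,dv).
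$$
Let $\zeta$ be a centered Gaussian vector in $\R^3$ with covariance $2I$, and let $Gz(r)$ be the expectation of $z(r|\zeta|)$. Then
\begin{equation}\label{G}
h(t,\cdot)=G\big(1-\bar\vp(t)\big),\qquad Gr^\alpha=r^\alpha/K_\alpha .
\end{equation}
Let $\mathcal C$ be the cone of positive nondecreasing functions $u$ on $(0,\infty)$ for which $u(r)/r^2$ is nonincreasing. It contains $h_0$, $U(t)=S_th_0$ and $JU(t)$. Moreover,
\begin{equation}\label{crude}
h_0(r)\le C_pr^p,\qquad U(t,r)\le C_pe^{\lambda_pt}r^p\qquad(2s<p<\alpha).
\end{equation}

We first show that $h$ is controlled from both sides by the linear evolution, uniformly in time.

\begin{Lemma}\label{closed}
For all $t\ge0$ and $r>0$,
$$
U-\frac8{|\lambda_4|}\,U\,JU\le h\le U .
$$
\end{Lemma}

\begin{proof}
Let $\B$ be bounded. For a suitable choice of the azimuth $\phi$ of $\sigma$,
$$
|v'|^2=w_+^2|v|^2+w_-^2|v_*|^2+2w_+w_-|v\times v_*|\cos\phi .
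$$
Put $x=r^2w_+^2|v|^2$ and $y=r^2w_-^2|v_*|^2$. The average of $e^{-r^2|v'|^2}$ over $\phi$ equals $e^{-x-y}I_0(b)$, where $I_0$ is the modified Bessel function and $0\le b\le2\sqrt{xy}$. Also,
$$
1\le I_0(b)\le\sum_{j\ge0}\frac{(xy)^j}{j!^2}\le1+(e^x-1)(e^y-1).
$$
Write $\chi(x)=1-e^{-x}$. The average of $\chi(r^2|v'|^2)$ thus lies between $\chi(x)+\chi(y)-2\chi(x)\chi(y)$ and $\chi(x)+\chi(y)$. The weak form of \eqref{B} gives
$$
Lh-2\NN[h]\le\partial_th\le Lh .
$$
Hence $h\le U$. Since $\NN[h]\le\NN[U]\le U\,JU$, we also get
\begin{equation}\label{duh}
h(t)\ge U(t)-2\int_0^tS_{t-\tau}\big(U(\tau)\,JU(\tau)\big)d\tau .
\end{equation}

We claim that
\begin{equation}\label{prod}
S_t(u_1u_2)\le4e^{\lambda_4t}\,S_tu_1\;S_tu_2\qquad(u_1,u_2\in\mathcal C).
\end{equation}
By the Cauchy--Schwarz inequality it suffices to take $u_1=u_2=u$. Put $\ve^2=e^{\lambda_4t}$ and $y=w^2/\ve^2$, so that $\int y\,d\nu_t=\int y^2d\nu_t=\ve^{-2}$. Since $u\in\mathcal C$,
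$$
u(rw)\ge u(r\ve)\min\{1,y\}\ge u(r\ve)\big(y-\tfrac14y^2\big),\qquad u(rw)^2\le u(r\ve)u(rw)+u(r\ve)^2y^2 .
$$
Integrating the first inequality gives $u(r\ve)\le\frac43\ve^2S_tu(r)$. Integrating the second then gives $S_t(u^2)\le(\frac43+\frac{16}9)\ve^2(S_tu)^2$, which proves \eqref{prod}.

By \eqref{prod}, the integrand in \eqref{duh} is at most $4e^{\lambda_4(t-\tau)}U(t)JU(t)$. As $\lambda_4<0$, the lemma follows.
\end{proof}

Next we study $U$. Put $\ell(r)=r^{-\alpha}h_0(r)$. Then
\begin{equation}\label{rep}
U(t,r)=(e^{\mu t}r)^\alpha\,\E\,\ell(rX_t),\qquad |\log\ell(r)-\log\ell(r')|\le2\,|\log(r/r')| .
\end{equation}
Let $c_*=\mu-\lambda_\alpha'>0$, where $\lambda'_\alpha$ is the derivative of $\lambda_p$ at $p=\alpha$. We call a sequence $t_n\to\infty$ \emph{admissible} if
$$
\ell(e^{-c_*t_n})\ge e^{-o(t_n)}.
$$
By \eqref{rep}, this property is unchanged if a constant is added to $t_n$.

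\begin{Lemma}\label{adm}
Admissible sequences exist. All sequences $t_n\to\infty$ are admissible if and only if (ii) holds. Moreover, let $t_n\to\infty$ and $r_n=e^{-\mu t_n+o(t_n)}$. Then
\begin{equation}\label{second}
\E\,\ell(r_nX_{t_n})^2\le e^{o(t_n)},
\end{equation}
and $(t_n)$ is admissible if and only if $\log U(t_n,r_n)=o(t_n)$.
\end{Lemma}

\begin{proof}
If $\alpha=2$, then $\ell$ is positive and nonincreasing, so every sequence is admissible.

Let $\alpha<2$. If no sequence were admissible, we would have $h_0(r)\le r^{\alpha+\ve}$ near zero for some $\ve>0$. By \eqref{mom} this contradicts the definition of $\alpha$. In view of \eqref{crude}, all sequences are admissible exactly when $h_0(r)=r^{\alpha+o(1)}$ as $r\to0$. To compare this with \eqref{tail}, write $m(R)=f_0(\{|v|>R\})$. For $p<\alpha$ and $\ve>0$,
$$
(1-e^{-1})\,m(R)\le h_0(1/R),\qquad h_0(R^{-1-\ve})\le m(R)+C_pR^{-p-2\ve}.
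$$
The first inequality shows that $m(R)\le R^{-\alpha+o(1)}$ always, and that \eqref{tail} implies $h_0(r)=r^{\alpha+o(1)}$. Conversely, assume the latter and choose $p<\alpha$ with $p+2\ve>\alpha(1+\ve)$. This is possible because $\alpha<2$. The second inequality gives $m(R)\ge R^{-\alpha(1+\ve)+o(1)}$, and \eqref{tail} follows.

For small $\ve>0$, \eqref{crude} and \eqref{Camp} give
$$
\E\,\ell(rX_t)^2\le C_\ve\,r^{-2\ve}e^{(\lambda_{\alpha-2\ve}-\lambda_\alpha)t}.
$$
This proves \eqref{second}, and hence $U(t_n,r_n)\le e^{o(t_n)}$. By \eqref{Camp} and Chernoff's bound, the event $|\log X_t-\lambda_\alpha't|>\ve t$ has probability exponentially small in $t$. We use \eqref{rep} off this event, and \eqref{second} with the Cauchy--Schwarz inequality on it. For some $c(\ve)>0$ and large $n$,
$$
\tfrac12e^{-3\ve t_n}\ell(e^{-c_*t_n})\le\E\,\ell(r_nX_{t_n})\le e^{3\ve t_n}\ell(e^{-c_*t_n})+e^{-c(\ve)t_n}.
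$$
Since $\ve$ is arbitrary, the last assertion follows.
\end{proof}

The next lemma says that the linear evolution turns this logarithmic information into an exact power law.

\begin{Lemma}\label{ratio}
Let $(t_n)$ be admissible and $r_n=e^{-\mu t_n+o(t_n)}$. Then
\begin{equation}\label{rl}
\frac{U(t_n,r_nr)}{U(t_n,r_n)}\longrightarrow r^\alpha\qquad\text{for every }r>0 .
\end{equation}
For $2s<p<\alpha$ and all large $n$,
\begin{equation}\label{potter}
U(t_n,r_nw)\le2^pw^p\,U(t_n,r_n),\qquad0<w\le1 .
\end{equation}
\end{Lemma}

\begin{proof}
Let $I\subset(0,1)$ be a compact interval, and let $Y_t$ be the number of points $(\tau_i,w_i)$ in $(0,t]\times I$. It is a Poisson variable with mean $tm_I$, where $m_I=\int_Iw^\alpha d\Pi$. Mecke's formula \cite[Theorem 4.1]{LP} gives
$$
\E\big[Y_t\,\ell(rX_t)\big]=t\int_I\E\,\ell(rwX_t)\,w^\alpha\,\Pi(dw).
$$
By \eqref{rep}, this can be written as
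\begin{equation}\label{mecke}
\int_I\frac{U(t,rw)}{U(t,r)}\,\Pi(dw)=\frac{\E\big[t^{-1}Y_t\,\ell(rX_t)\big]}{\E\,\ell(rX_t)} .
\end{equation}
Put $\Delta_t=|t^{-1}Y_t-m_I|$. For each $\ve>0$, $\E[\Delta_t^2\mathbf 1_{\Delta_t>\ve}]$ is exponentially small in $t$. Thus, by \eqref{second},
$$
\E\big[\Delta_{t_n}\ell(r_nX_{t_n})\big]\le\ve\,\E\,\ell(r_nX_{t_n})+e^{-c(\ve)t_n}.
$$
By Lemma \ref{adm}, $\E\,\ell(r_nX_{t_n})\ge e^{-o(t_n)}$. So \eqref{mecke} at $(t_n,r_n)$ tends to $m_I$.

The functions $U(t_n,r_n\cdot)/U(t_n,r_n)$ belong to $\mathcal C$ and equal $1$ at $1$. They are therefore locally bounded and equicontinuous. Any limit $y$ satisfies $\int_I(y(w)-w^\alpha)\,d\Pi=0$ for all $I$, so $y(w)=w^\alpha$ on the support of $\Pi$. By \eqref{kernel}, the support contains an interval $[w_0,1)$. This proves \eqref{rl} for $w_0\le r\le1$. Since $r_n$ may be multiplied by any constant, \eqref{rl} follows for all $r>0$.

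Let $\rho_n$ maximize $w^{-p}U(t_n,r_nw)$ on $(0,1]$. It exists by \eqref{crude}. For $p<p'<\alpha$,
$$
e^{-o(t_n)}\le U(t_n,r_n)\le\rho_n^{-p}U(t_n,r_n\rho_n)\le\rho_n^{p'-p}e^{(\lambda_{p'}-p'\mu+o(1))t_n}.
$$
Letting $p'\uparrow\alpha$, we find that $\log\rho_n=o(t_n)$. Hence \eqref{rl} applies to the sequence $r_n\rho_n$, and
$$
U(t_n,2r_n\rho_n)/U(t_n,r_n\rho_n)\to2^\alpha>2^p .
$$
By maximality this forces $\rho_n>\frac12$ for large $n$, which gives \eqref{potter}.
\end{proof}

The limits of the rescaled solution will be identified by the following uniqueness statement. No symmetry is assumed in it.

\begin{Lemma}\label{liouville}
Let $\Phi(\tau,\xi)$, $\tau\in\R$, be a solution of \eqref{F} with values in $\K^p$ for all $p\in(2s,\alpha)$. Write $x=e^{\mu\tau}r$, and suppose that $h_\Phi=G(1-\bar\Phi)$ satisfies
\begin{equation}\label{hPhi}
x^\alpha-Cx^{2\alpha}\le h_\Phi(\tau,r)\le x^\alpha\qquad(\tau\in\R,\ r>0).
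\end{equation}
Then $\Phi(\tau,\xi)=\hat\Psi_\alpha(e^{\mu\tau}\xi)$.
\end{Lemma}

\begin{proof}
Choose $p\in(2s,\alpha)$ so close to $\alpha$ that $q=2p>\alpha$ and $\lambda_p-\gamma<p\mu$. Put $u=1-\Phi$. From $h_\Phi\le\min\{1,x^\alpha\}$ and \eqref{mom} we get $[u]_\infty\le Cx^p$, and so $\NN[[u]_\infty]\le Cx^q$. The operator $S_T$ maps $(e^{\mu(\tau-T)}r)^q$ to $e^{-\kappa_qT}x^q$, and $\kappa_q>0$. Lemma \ref{comp}(b) on $[\tau-T,\tau]$ therefore gives
\begin{equation}\label{two}
|\bar u(\tau)-S_T\bar u(\tau-T)|\le Cx^q,\qquad[u(\tau)-\bar u(\tau)]_2\le Ce^{(\lambda_p-\gamma-p\mu)T}x^p+Cx^q,
\end{equation}
with $C$ independent of $\tau$ and $T$. Use the first bound at time $\tau-T$, with $T'$ in place of $T$, and apply $S_T$. This yields
$$
|S_T\bar u(\tau-T)-S_{T+T'}\bar u(\tau-T-T')|\le Ce^{-\kappa_qT}x^q .
$$
Thus $z(\tau)=\lim_{T\to\infty}S_T\bar u(\tau-T)$ exists and is continuous in $r$. Letting $T\to\infty$ in \eqref{two}, we obtain
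\begin{equation}\label{uz}
[u(\tau)-z(\tau)]_2\le Cx^q .
\end{equation}

Since $G$ commutes with $S_T$ and $\kappa_{2\alpha}>0$, \eqref{hPhi} gives
$$
Gz(\tau)=\lim_{T\to\infty}S_Th_\Phi(\tau-T)=x^\alpha .
$$
Up to a change of variables, $G$ is the Laplace transform, so it is injective on continuous functions of polynomial growth. By \eqref{G}, $z=K_\alpha x^\alpha$.

The derivation of \eqref{uz} used only the bound $[u]_\infty\le Cx^p$. It therefore applies to the solution $\hat\Psi_\alpha(e^{\mu\tau}\xi)$ as well, and there $z=K_\alpha x^\alpha$ by \eqref{dct}. Hence
$$
[\Phi(\tau)-\hat\Psi_\alpha(e^{\mu\tau}\cdot)]_2\le Cx^q\qquad\text{for all }\tau .
$$
Lemma \ref{comp}(a) on $[\tau-T,\tau]$ improves the right side to $Ce^{-\kappa_qT}x^q$. Letting $T\to\infty$ completes the proof.
\end{proof}

\begin{Proposition}\label{seq}
Let $(t_n)$ be admissible and $a_n=a(t_n)$. Then $\log a_n=\mu t_n+o(t_n)$, and \eqref{strong} holds along $(t_n)$.
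\end{Proposition}

\begin{proof}
Fix $p\in(2s,\alpha)$. Put $r_n=e^{-\mu t_n}$ and $\rho_n=\exp(1+|\log U(t_n,r_n)|/p)$. By Lemma \ref{adm}, $\rho_n=e^{o(t_n)}$. Applying \eqref{potter} to $r_n$ and to $r_n\rho_n$ gives
$$
U(t_n,r_n/\rho_n)<1<U(t_n,r_n\rho_n)
$$
for large $n$. Hence $\log a_n=\mu t_n+o(t_n)$.

For each $\tau\in\R$, Lemma \ref{ratio} now applies to the sequences $t_n+\tau$ and $1/a_n$. For $\tau<\tau'$, dominated convergence gives
$$
\frac{U(t_n+\tau',1/a_n)}{U(t_n+\tau,1/a_n)}=\int\frac{U(t_n+\tau,w/a_n)}{U(t_n+\tau,1/a_n)}\,\nu_{\tau'-\tau}(dw)\longrightarrow e^{\lambda(\tau'-\tau)}.
$$
Recall that $U(t_n,1/a_n)=1$. With $x=e^{\mu\tau}r$, it follows that
\begin{equation}\label{Ulim}
U(t_n+\tau,r/a_n)\to x^\alpha,\qquad JU(t_n+\tau,r/a_n)\to x^\alpha\int\B\,w_-^\alpha\,d\sigma .
\end{equation}
Moreover, $U(t_n+\tau,r/a_n)\le C(p,\tau)r^p$ for $r\le1$, large $n$ and every $p\in(2s,\alpha)$.

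Consider the solutions $\vp_n(\tau,\xi)=\vp(t_n+\tau,\xi/a_n)$. By the last bound, Lemma \ref{closed} and \eqref{mom}, for fixed $\tau$ the corresponding measures have bounded moments of every order below $\alpha$. Also, $\vp_n(\tau)$ is bounded in $\K^p$ for every $p\in(2s,\alpha)$. From any subsequence we can thus extract a further one along which $\vp_n(-k)$ converges locally uniformly for every $k\in\mathbb N$. The bounds just noted upgrade this to convergence in $\D^p$ for every $p\in(2s,\alpha)$.

By \eqref{stab}, this subsequence converges in $\D^p$, locally uniformly in $\tau\in\R$, to a solution $\Phi$. Lemma \ref{closed} and \eqref{Ulim} show that $\Phi$ satisfies \eqref{hPhi}. By Lemma \ref{liouville}, the whole sequence satisfies
$$
\vp_n(\tau,\xi)\longrightarrow\hat\Psi_\alpha(e^{\mu\tau}\xi)\qquad\text{locally uniformly in }(\tau,\xi).
$$

In particular, for large $n$, \eqref{nondeg} holds for $\vp_n$ on the time interval $[-1,0]$ with a fixed $c_0$. Lemma \ref{smooth} gives $|\hat F(t_n,\xi)|=|\vp_n(0,\xi)|\le C_N\jp\xi^{-N}$ for all $N$. Convergence in $H^N$ follows by dominated convergence. Finally, for $p<p'<\alpha$ and $R\ge1$,
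$$
\|\jp v^p(F(t_n)-\Psi_\alpha)\|_{L^1}\le C_R\|F(t_n)-\Psi_\alpha\|_{L^2}+CR^{p-p'}.
$$
Letting $n\to\infty$ and then $R\to\infty$ completes the proof.
\end{proof}

We can now prove Theorem \ref{T1}. Lemma \ref{adm} and Proposition \ref{seq} show that (ii) implies (iii) and $t^{-1}\log a(t)\to\mu$. They also prove the last assertion of the theorem. Clearly (iii) implies (i).

Assume (i), with limit $g$. Then $|\vp(t,\xi/\tilde a(t))|\to|\hat g(\xi)|$ locally uniformly, and $|\hat g|\not\equiv1$. Along an admissible sequence we also have $\vp(t_n,\xi/a(t_n))\to\hat\Psi_\alpha(\xi)$. No subsequence of $\tilde a(t_n)/a(t_n)$ can tend to $0$ or $\infty$, because one of the two limits would then be identically $1$. Hence $|\hat g|$ is a dilate of $\hat\Psi_\alpha$. After multiplying $\tilde a$ by a constant, we have
\begin{equation}\label{mod}
|\vp(t,\xi/\tilde a(t))|\longrightarrow\hat\Psi_\alpha(\xi)\qquad\text{locally uniformly}.
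\end{equation}

For $n\in\mathbb N$ let
$$
d_n=\big[(|\vp(n,\cdot/\tilde a(n))|-\hat\Psi_\alpha)_+\big]_\infty .
$$
Then $d_n\to0$ pointwise, and $d_n\le1-\hat\Psi_\alpha\le Cr^\alpha$. So $S_1d_n\to0$ by dominated convergence. The second part of Lemma \ref{comp}(a) gives
$$
\limsup_{n\to\infty}|\vp(n+1,\xi/\tilde a(n))|\le\hat\Psi_\alpha(e^\mu\xi).
$$
Suppose that $\tilde a(n+1)/\tilde a(n)\to b\in[0,e^\mu)$ along a subsequence. By \eqref{mod}, the left side is then at least $\hat\Psi_\alpha(b\xi)$. This is impossible because $\hat\Psi_\alpha$ is strictly decreasing. Therefore $\liminf\tilde a(n+1)/\tilde a(n)\ge e^\mu$, and $\tilde a(n)\ge e^{\mu n-o(n)}$.

On the other hand, Lemma \ref{closed}, \eqref{G} and \eqref{mod} give
$$
\liminf_{n\to\infty}U(n,1/\tilde a(n))\ge\liminf_{n\to\infty}h(n,1/\tilde a(n))\ge G(1-\hat\Psi_\alpha)(1)>0 .
$$
Since $U(n,\cdot)\in\mathcal C$, it follows that
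$$
U(n,e^{-\mu n})\ge U(n,1/\tilde a(n))\,\min\{1,e^{-\mu n}\tilde a(n)\}^2\ge e^{-o(n)}.
$$
Together with \eqref{second}, this gives $\log U(n,e^{-\mu n})=o(n)$. By Lemma \ref{adm}, the sequence $t_n=n$ is admissible. By the second relation in \eqref{rep}, so is every sequence tending to infinity. Hence (ii) holds, and the proof of Theorem \ref{T1} is complete.

\section{Proof of Theorem \ref{T2}}

Write $\mu=\mu_\alpha$, $\Psi=\Psi_{\alpha,K}$, $\psi(t,\xi)=\hat\Psi(e^{\mu t}\xi)$ and
$$
D(t,\xi)=\vp(t,e^{-\mu t}\xi)-\hat\Psi(\xi).
$$
Hypothesis \eqref{hyp} implies that $\vp_0\in\K^\alpha$. With a larger constant, it holds for all $\xi\in\R^3$.

We shall use two kinds of homogeneous eigenfunctions $Z$ of $\LL$, of degree $d$ and with eigenvalue $\Lambda$. The first is a multiple of $|\xi|^d$ with $d>\alpha$, for which $\Lambda=\lambda_d$. The second is a traceless quadratic form, for which $d=2$ and, by \eqref{Lsph},
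$$
\Lambda=\int\B\,\big(w_+^2\mathcal P_2(w_+)+w_-^2\mathcal P_2(w_-)-1\big)d\sigma=-3\int\B\,w_+^2w_-^2\,d\sigma=-A .
$$
Put $\kappa_Z=d\mu-\Lambda$. It equals $\kappa_d$ in the first case and $\kappa_*$ in the second.

\begin{Lemma}\label{expand}
Let $\vp_0\in\K^\alpha$ and $|\vp_0-\hat\Psi-Z|\le C|\xi|^q$ on $\R^3$, where $q>2s$. Then
$$
|D(t,\xi)-e^{-\kappa_Zt}Z(\xi)|\le Ce^{-\kappa_qt}|\xi|^q+C|\xi|^{d+\alpha}\int_0^te^{-\kappa_{d+\alpha}(t-\tau)-\kappa_Z\tau}d\tau .
$$
\end{Lemma}

\begin{proof}
Let $\B$ be bounded, and let $\vp,\psi$ be the solutions with data $\vp_0,\hat\Psi$. Denote evaluation at $\xi^\pm$ by a superscript $\pm$. The function $y=\vp-\psi-e^{\Lambda t}Z$ satisfies
$$
\partial_ty=\int\B\,(y^+\vp^-+\psi^+y^--y)\,d\sigma+e^{\Lambda t}\int\B\,\big(Z^+(\vp^--1)+(\psi^+-1)Z^-\big)d\sigma .
$$
By \eqref{stab}, $|1-\vp|+|1-\psi|\le Ce^{\lambda_\alpha t}|\xi|^\alpha$. Since $\alpha,d>2s$, we obtain
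$$
\partial_t|y|\le\LL|y|+Ce^{(\Lambda+\lambda_\alpha)t}|\xi|^{d+\alpha},
$$
with $C$ independent of the cutoff. Hence
$$
|y(t,\xi)|\le Ce^{\lambda_qt}|\xi|^q+C|\xi|^{d+\alpha}\int_0^te^{\lambda_{d+\alpha}(t-\tau)+(\Lambda+\lambda_\alpha)\tau}d\tau .
$$
It remains to remove the cutoff and replace $\xi$ by $e^{-\mu t}\xi$.
\end{proof}

We first prove \eqref{rate}. Let $\ve(t)=e^{-\kappa t}$, or $\ve(t)=(1+t)e^{-\kappa t}$ in the exceptional case. If $P=0$, we use Lemma \ref{comp}(a). If $P\ne0$, we use Lemma \ref{expand} with $Z=P$ and $q=p$, noting that $\kappa_{2+\alpha}\ge\kappa_p$ with equality only for $p=2+\alpha$. In both cases,
\begin{equation}\label{low}
|D(t,\xi)|\le C\ve(t)\big(|\xi|^{p_0}+|\xi|^m\big),\qquad p_0=\min\{p,2\},\quad m=\max\{p,2+\alpha\}.
\end{equation}

Fix $t\ge t_1$ and put $\tau_0=t_1/2$. For $0\le\tau\le\tau_0$ let
$$
\tilde\vp(\tau,\xi)=\vp(t-\tau_0+\tau,e^{-\mu t}\xi),\qquad\tilde\psi(\tau,\xi)=\hat\Psi(e^{\mu(\tau-\tau_0)}\xi).
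$$
The solution $\tilde\vp$ satisfies \eqref{nondeg} with $c_0$ independent of $t$. For large $t$ this follows from \eqref{low}. For bounded $t$ it follows by compactness, since $f$ has a density at positive times and so $|\vp|<1$ for $\xi\neq0$. The difference $z=\tilde\vp-\tilde\psi$ solves
$$
\partial_\tau z=\int\B\,\big(z(\xi^+)\tilde\vp(\xi^-)-z(\xi)\big)d\sigma+g,\qquad g=\int\B\,\tilde\psi(\xi^+)z(\xi^-)\,d\sigma .
$$
By \eqref{low}, $|z|\le C\ve(t)(|\xi|^{p_0}+|\xi|^m)$. Since $p_0>2s$, $|\xi^+|\ge|\xi|/\sqrt2$ and $\hat\Psi$ decays faster than any power, we have $|g|\le C_N\ve(t)\jp\xi^{-N}$ for every $N$. Lemma \ref{smooth}, applied to a multiple of $z/\ve(t)$, gives
$$
|D(t,\xi)|=|z(\tau_0,\xi)|\le C(t_1,N)\,\ve(t)\jp\xi^{-N}\qquad\text{for every }N .
$$
By Plancherel's theorem this proves \eqref{rate}.

We turn to optimality, with $\alpha<2$. The isotropic $\alpha$-stable density is bounded below by $c\jp v^{-3-\alpha}$, see \cite{BG}. By \eqref{mix}, the same is true of $\Psi$. For $p>\alpha$, the inverse Fourier transform of $|\xi|^pe^{-|\xi|^2}$ is real, has integral zero, and is $O(\jp v^{-3-p})$. Therefore, for small $\ve_0>0$,
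$$
\hat f_0=\hat\Psi+\ve_0|\xi|^pe^{-|\xi|^2}
$$
defines a probability density that satisfies \eqref{hyp} with $P=0$. Apply Lemma \ref{expand} with $Z=\ve_0|\xi|^p$ and $q=p+\alpha$. Since $\kappa_{p+\alpha}>\kappa_p$,
$$
|D(t,\xi)|\ge e^{-\kappa_pt}\big(\ve_0|\xi|^p-C|\xi|^{p+\alpha}\big).
$$
Integrating the square over a small ball gives $\|D(t)\|_{L^2}\ge ce^{-\kappa_pt}$.

Finally, let $P\ne0$ and $\kappa_*<\kappa_p$. Data with $P\ne0$ exist: take $\hat f_0=\hat\Psi+Pe^{-|\xi|^2}$ with $P$ real and small. For any datum satisfying \eqref{hyp}, Lemma \ref{expand} gives
$$
|D(t,\xi)|\ge e^{-\kappa_*t}\big(|P(\xi)|-C|\xi|^p-C|\xi|^{2+\alpha}\big).
$$
As $p>2$, the last factor is positive on a non-empty open set. Hence $\|D(t)\|_{L^2}\ge ce^{-\kappa_*t}$, and Theorem \ref{T2} is proved.

\section{Proof of Corollary \ref{C1}}

Put $\mu=\mu_\alpha$, $b(t)=a(t)e^{-\mu t}$ and $b_*=(K/K_\alpha)^{1/\alpha}$. Each of the two conditions in the corollary implies statement (ii) of Theorem \ref{T1}. For the first this follows from that theorem, and for the second from Lemma \ref{adm}. So we may assume (ii). By \eqref{Ulim} and Theorem \ref{T1},
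$$
U(t,r/a(t))\to r^\alpha,\qquad\hat F(t,\xi)\to\hat\Psi_\alpha(\xi),
$$
locally uniformly in $r$ and uniformly in $\xi$. Now
$$
U(t,e^{-\mu t})=U\big(t,b(t)/a(t)\big),\qquad\vp(t,e^{-\mu t}\xi)=\hat F\big(t,b(t)\xi\big),
$$
and $\hat\Psi_{\alpha,K}(\xi)=\hat\Psi_\alpha(b_*\xi)$ by \eqref{mix}. Since $U(t,\cdot)$ is increasing and $\hat\Psi_\alpha$ is strictly decreasing, each condition is equivalent to $b(t)\to b_*$. Dilations act strongly continuously in the norms of \eqref{strong}, so the convergence is then strong.

By \eqref{dct}, the second condition holds whenever $h_0(r)/r^\alpha\to K/K_\alpha$ as $r\to0$. If $(1-\hat f_0(\xi))/|\xi|^\alpha\to K$, this follows from \eqref{G}. If $\alpha<2$ and $R^\alpha f_0(\{|v|>R\})\to c$, then
$$
\frac{h_0(r)}{r^\alpha}=\int_0^\infty2y\,e^{-y^2}\,r^{-\alpha}f_0(\{|v|>y/r\})\,dy\longrightarrow c\,\Gamma\Big(1-\frac\alpha2\Big).
$$
This completes the proof.

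\end{document}
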